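\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{art}[theo]{}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\en}{E}
\DeclareMathOperator{\red}{red}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Xan}{{X^{\mathrm{an}}}}
\newcommand{\Ko}{{K^\circ}}
\newcommand{\Fo}{{F^\circ}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}
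\newcommand{\e}{\varepsilon}

\title[Non-Archimedean volumes by interpolation]
{Differentiability of non-Archimedean volumes by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a geometrically reduced proper scheme over a non-trivially valued
non-Archimedean field. Boucksom, Gubler and Martin proved that the
non-Archimedean volume of a line bundle on $X$ is differentiable at every
continuous semipositive metric, with the Monge--Amp\`ere measure as its
derivative. We give a short proof of this theorem in the same generality, and of
the equality between volume and energy. Both follow from one inequality, which
involves neither positivity nor asymptotics and is obtained by evaluating
sections at suitably chosen points. The only Riemann--Roch theorem needed is the
classical one over a field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
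\tableofcontents

\section{Introduction}

The volume of a line bundle $L$ on a proper scheme $X$ records how fast the
dimension of $H^0(X,mL)$ grows with $m$. When the ground field has an absolute
value and $L$ has a metric, these spaces are normed, and one can study the growth
of their unit balls as well. This leads to the arithmetic volumes of Arakelov
geometry and to their local counterparts, which are our subject.

Let $K$ be a field, complete for a non-trivial non-Archimedean absolute value.
Let $L$ be a line bundle on a geometrically reduced proper $K$-scheme $X$ of
dimension $n$. A continuous metric $\phi$ on $L$ over the Berkovich space $\Xan$
gives a supremum norm $\|\cdot\|_{m\phi}$ on $H^0(X,mL)$, and hence a norm
$\det\|\cdot\|_{m\phi}$ on the determinant of this space. Two such metrics are
compared by their \emph{non-Archimedean volume}
\begin{equation}\label{eq:defvol}
\vol(L,\phi,\psi)\coloneqq\limsup_{m\to\infty}\frac{n!}{m^{n+1}}
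\log\frac{\det\|\cdot\|_{m\psi}}{\det\|\cdot\|_{m\phi}} .
\end{equation}
If both are semipositive in the sense of Zhang~\cite{Zha95}, they can also be
compared through Chambert-Loir's measures~\cite{CL06}, by the \emph{energy}
\[
\en(L,\phi,\psi)\coloneqq\frac1{n+1}\sum_{j=0}^n\int_\Xan(\phi-\psi)\,
(dd^c\phi)^j\wedge(dd^c\psi)^{n-j}.
\]
We give new proofs of two theorems of Boucksom, Gubler and Martin~\cite{BGM21}.
The first is a local Hilbert--Samuel formula.

\begin{theo}\label{thm:energy}
Let $L$ be a line bundle on a geometrically reduced proper $K$-scheme $X$. For
continuous semipositive metrics $\phi,\psi$ on $L$, the limsup in
\eqref{eq:defvol} is a limit, and
\[
\vol(L,\phi,\psi)=\en(L,\phi,\psi).
\]
\end{theo}

This is \cite[Theorem~4.6]{BGM21}. (The introduction of that paper says
``reduced''; the proof there assumes geometric reducedness, as ours does.) It was
obtained earlier for discretely valued $K$ in~\cite{BGJKM}, and for ample $L$
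in~\cite{BE21}. The second theorem is the main result of~\cite{BGM21}, where it
is Theorem~1.2.

\begin{theo}\label{thm:main}
Let $L$ be a line bundle on a geometrically reduced proper $K$-scheme $X$ of
dimension $n$. For every continuous semipositive metric $\phi$ on $L$ and every
continuous $f\colon\Xan\to\R$, the function $t\mapsto\vol(L,\phi+tf,\phi)$ is
differentiable at $0$, and
\[
\frac{d}{dt}\bigg|_{t=0}\vol(L,\phi+tf,\phi)=\int_\Xan f\,(dd^c\phi)^n .
\]
\end{theo}

Kontsevich and Tschinkel~\cite{KT02} predicted this formula, and Berman and
Boucksom~\cite{BB10} proved the complex versions of both theorems. The discretely
valued case is due to Burgos Gil, Gubler, Jell, K\"unnemann and
Martin~\cite{BGJKM}, and the ample case is in~\cite{BGM22}. The theorem yields
the orthogonality property used to solve non-Archimedean Monge--Amp\`ere
equations \cite[\S6]{BGM21}. It is also the local input for differentiability
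results over adelic curves, see~\cite{Sed23}.

The proofs in \cite{BGJKM,BGM22,BGM21} follow Abbes--Bouche~\cite{AB95} and
Yuan~\cite{Yua08}: the quotient of two lattices of sections is filtered, and the
graded pieces are bounded by sections over a vertical divisor of a model. In
general this divisor is not Noetherian. Counting its sections takes a
Riemann--Roch formula derived from the determinant of cohomology and Deligne
pairings \cite{BE21,BGM22}. The nef case takes, in addition, a Hilbert--Samuel
theory for torsion schemes and the continuity of their volumes on the real Picard
group \cite[\S3 and Appendix~A]{BGM21}.

We replace all of this by the inequality
\begin{equation}\label{eq:intro}
\log\frac{\det\|\cdot\|_{\phi_\sL}}{\det\|\cdot\|_{\phi_\sL+f}}
\le\sum_Y h^0(Y,\sL)\,f(\xi_Y)+C\,h^0(X,L)\qquad(f\ge0).
\end{equation}
Here $(\sX,\sL)$ is any projective model of $(X,L)$, and $C$ depends only on
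$\sX$. The varieties $Y$ are the components of a reduced geometric special fiber,
and the $\xi_Y$ are the corresponding points of the Berkovich space. To prove
\eqref{eq:intro}, we choose sections and points alternately so that the
evaluation matrix is triangular. The matrix stays triangular after reduction, so
at most $h^0(Y,\sL)$ of the points reduce to $Y$. This is done in
Section~\ref{sec:interpolation}. Since the $Y$ are varieties over a field, the
asymptotics of the right-hand side are classical. Theorem~\ref{thm:energy} then
follows from a Riemann sum (Section~\ref{sec:energy}), and Theorem~\ref{thm:main}
from applying the inequality once at $\phi$ and once at the perturbed metric
(Section~\ref{sec:diff}).

The results we quote are stated in Section~\ref{sec:prelim}. The most substantial
are the reduced fiber theorem, the density of model functions and asymptotic
Riemann--Roch over a field, all of which \cite{BGM21} uses too. No theorem on
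non-Archimedean volumes is assumed. In particular we need neither the ample case,
nor invariance under base change or birational maps, nor the limit theorem of
Chen and Maclean~\cite{CM15}.

Several ideas come from earlier work. Evaluation determinants are the basic tool
in the study of Fekete points \cite{BB10,BBW11}, \cite[\S10]{BE21}, and choosing
the points one at a time goes back to Leja. In \cite{BBW11,BE21}, the
equidistribution of Fekete points is deduced from differentiability. We argue in
the opposite direction and bound the density of interpolation points directly, as
Lev and Ortega-Cerd\`a~\cite{LO16} do over $\mathbb C$ by analytic means. The
non-Archimedean work closest in method is that of Fang~\cite{Fan25}, inspired
by~\cite{CD12}. For a semipositively metrized ample line bundle, Fang computes
the asymptotic determinant norm of multiplication by a section, by reducing norms
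at the Shilov points and counting dimensions, and suggests that differentiability
can be understood from this viewpoint. Finally, the device of adding a positive
line bundle in order to return to the nef cone comes from Siu's inequality as
adapted in \cite{Yua08,BGJKM}. It leads to Lemma~\ref{lem:lower}, a form of
\cite[Lemma~5.2]{BGM21}, and the approximation argument after that lemma is the
usual one.

\subsection*{Notations and conventions}

We write $F$ for the completion of an algebraic closure of $K$, and $\Ko$, $\Fo$
for the valuation rings. Tensor products of line bundles and of metrics are
written additively, so that $|\cdot|_{\phi+f}=e^{-f}|\cdot|_\phi$ for a function
$f$. Pull-backs and restrictions are often omitted from the notation. For a line
bundle $P$ on a proper scheme $Z$ of dimension at most $n$ over a field,
$h^0(Z,P)$ is the dimension of $H^0(Z,P)$, and $\deg_P(Z)$ is the intersection
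number $(P^n\cdot Z)$. The latter is zero if $\dim Z<n$.

\section{Preliminaries}\label{sec:prelim}

This section lists the standard facts that we use. Here $X$ is a geometrically
reduced proper $K$-scheme of dimension $n$, and $L$ is a line bundle on $X$.

\subsection{Models and metrics}

\begin{art}\label{art:models}
A \emph{model} of $X$ is a flat proper $\Ko$-scheme $\sX$ with generic fiber $X$.
It comes with a reduction map $\red\colon\Xan\to\sX_s$ to its special fiber. A
line bundle $\sL$ on $\sX$ extending $L$ is a \emph{model} of $L$. It defines a
continuous metric $\phi_\sL$, for which local generators of $\sL$ have norm one.
Thus, for $s\in H^0(\sX,\sL)$ and $x\in\Xan$,
\begin{equation}\label{eq:red}
|s(x)|_{\phi_\sL}\le1,\quad\text{with equality if and only if }
s(\red(x))\ne0 .
\end{equation}

A metric $\phi$ is a \emph{model metric} if $a\phi=\phi_\sL$ for some integer
$a\ge1$ and some model $\sL$ of $aL$. It is \emph{semipositive} if $\sL$ can be
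taken nef on $\sX_s$, and \emph{Fubini--Study} if $\sL$ can be taken globally
generated. The second condition implies the first. A \emph{continuous
semipositive metric} is a uniform limit of semipositive model metrics. These
notions extend to $\Q$-line bundles by passing to multiples, and are stable under
sums, positive rational multiples and pull-backs. A line bundle with a continuous
semipositive metric is nef \cite[4.8]{GM19}.
\end{art}

\begin{art}\label{art:density}
Model metrics on $\cO_X$ are called \emph{model functions}. They are uniformly
dense in the continuous functions on $\Xan$ (\cite[Theorem~7.12]{Gub98}, see
also~\cite{GM19}). If $X$ is projective, then every line bundle on $X$ has a
model, and any finite set of models of $X$ is dominated by one projective model
(see \cite[Proposition~10.5]{Gub03} and \cite[\S2]{GM19}). Pulling $\sL$ back to a
dominating model does not change $\phi_\sL$.
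\end{art}

\subsection{Reduced fibers and Monge--Amp\`ere measures}

\begin{art}\label{art:reduced}
Let $\sX$ be a projective model of $X$, and let $\sX'$ be the integral closure of
$\sX_\Fo$ in its generic fiber $X_F$. As $X_F$ is reduced, the reduced fiber
theorem~\cite{BLR95} applies, in the form \cite[Theorem~4.20]{BE21}: the morphism
$\sX'\to\sX_\Fo$ is finite, and $\sX'$ is a model of $X_F$ with reduced special
fiber. We call the irreducible components $Y$ of $\sX'_s$ the \emph{geometric
components} of $\sX$. They are integral projective schemes of dimension at most
$n$ over the residue field of $F$. We need three facts about $\sX'$.
\begin{itemize}
\item[(a)] If $\sL$ is a model of $L_F$ on $\sX'$, every non-zero section of
$L_F$ has a scalar multiple $s\in H^0(\sX',\sL)$ with $\|s\|_{\phi_\sL}=1$.
Indeed, the supremum norm is the norm defined by the lattice $H^0(\sX',\sL)$
\cite[Lemma~6.3]{BE21}.
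\item[(b)] Exactly one point $\xi_Y\in X_F^\an$ reduces to the generic point of
$Y$ \cite[Proposition~2.4.4]{Ber90}.
\item[(c)] For $U\subset\sX'_s$ open, the $F$-rational points of $\red^{-1}(U)$
are dense in $\red^{-1}(U)$, because this set is a finite union of strictly
affinoid domains \cite[Proposition~2.1.15]{Ber90}.
\end{itemize}
\end{art}

\begin{art}\label{art:MA}
Continuous semipositive metrics $\phi_1,\dots,\phi_n$ on $\Q$-line bundles
$L_1,\dots,L_n$ define a positive Radon measure
$dd^c\phi_1\wedge\dots\wedge dd^c\phi_n$ on $\Xan$, of mass $(L_1\cdots L_n)$. It
is symmetric and multilinear in the metrics, weakly continuous under their
uniform convergence, and satisfies the projection formula. For a nef line bundle
$\sN$ on a projective model $\sX$, it is given by
\begin{equation}\label{eq:MA}
\int_\Xan f\,(dd^c\phi_\sN)^n=\sum_Y\deg_\sN(Y)\,f(\xi_Y),
\end{equation}
where $Y$ runs over the geometric components of $\sX$ and $f$ is pulled back to
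$X_F^\an$. See \cite{CL06}, \cite[\S3]{Gub10} and \cite[\S8.1]{BE21}.
\end{art}

\subsection{Volumes}

\begin{art}\label{art:RR}
Let $Z$ be a proper scheme of dimension at most $n$ over a field, and let $P,R$
be line bundles on $Z$ with $P$ nef. The asymptotic Riemann--Roch theorem
(\cite[Theorem~VI.2.15]{Kol96}, see also \cite[\S1.4]{Laz04}) states that
\begin{equation}\label{eq:RR}
h^0(Z,qP+R)=\deg_P(Z)\,\frac{q^n}{n!}+o(q^n)\qquad(q\to\infty).
\end{equation}
\end{art}

\begin{art}\label{art:det}
Let $V\subset H^0(X,L)$ be a subspace of dimension $N$. A continuous metric
$\phi$ on $L$ induces the norm
\[
\det\|\tau\|_\phi\coloneqq
\inf\bigl\{\|w_1\|_\phi\cdots\|w_N\|_\phi \;\big|\;
w_j\in V,\ \tau=w_1\wedge\dots\wedge w_N\bigr\}
\]
on the line $\det V$ \cite[\S2.1]{BE21}. We put
\[
\vol_V(\phi,\psi)\coloneqq\log\det\|\tau\|_\psi-\log\det\|\tau\|_\phi
\]
for any $\tau\neq0$, and $\vol_V\coloneqq0$ if $V=0$. Directly from the
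definition, $\vol_V$ is antisymmetric, increases with its first argument, and
satisfies
\begin{equation}\label{eq:cocycle}
\vol_V(\phi,\chi)=\vol_V(\phi,\psi)+\vol_V(\psi,\chi),\qquad
\vol_V(\phi+c,\phi)=Nc\quad(c\in\R).
\end{equation}
It follows that
\begin{equation}\label{eq:lip}
|\vol_V(\phi,\psi)-\vol_V(\phi',\psi')|\le
N\bigl(\sup|\phi-\phi'|+\sup|\psi-\psi'|\bigr).
\end{equation}
\end{art}

\begin{art}\label{art:setting}
Allowing subspaces makes the passage from proper to projective schemes immediate.
In both theorems $L$ is nef, so by \eqref{eq:RR} the spaces
$V_m\coloneqq H^0(X,mL)$ satisfy
\begin{equation}\label{eq:dim}
\lim_{m\to\infty}\frac{n!}{m^n}\dim V_m=\deg_L(X).
\end{equation}
Chow's lemma gives a birational morphism $\pi\colon\widehat X\to X$ with
$\widehat X$ projective and reduced. Having a geometrically reduced dense open
subset, $\widehat X$ is geometrically reduced. Since $\pi^\an$ is surjective,
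$V_m$ embeds in $H^0(\widehat X,m\pi^*L)$ with the same supremum norms. By the
projection formula, pulling back changes neither the degree of $L$ nor the
integrals in the two theorems.

We may therefore replace $X$ by $\widehat X$ while keeping the spaces $V_m$.
\emph{From now on, $X$ is projective, and $V_m\subset H^0(X,mL)$ are subspaces
satisfying \eqref{eq:dim}.} The volume to be computed is
$\limsup_m\vol_m(\phi,\psi)$, where
\[
\vol_m(\phi,\psi)\coloneqq\frac{n!}{m^{n+1}}\vol_{V_m}(m\phi,m\psi).
\]
By \eqref{eq:lip} and \eqref{eq:dim}, both $\limsup_m\vol_m$ and
$\liminf_m\vol_m$ are Lipschitz in each argument, with constant $\deg_L(X)$. By
\eqref{eq:cocycle}, adding $c\in\R$ to the first argument adds $c\deg_L(X)$ to
both.
\end{art}

\section{An interpolation inequality}\label{sec:interpolation}

This section contains the main step. The line bundle $\sL$ below is arbitrary.

\begin{prop}\label{prop:key}
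For every projective model $\sX$ of $X$ there is a constant $C$ with the
following property. For every line bundle $\sL$ on $\sX$, every subspace
$V\subset H^0(X,\sL|_X)$ and every continuous function $f\ge0$ on $\Xan$,
\[
\vol_V(\phi_\sL+f,\phi_\sL)\le\sum_Yh^0(Y,\sL)\,f(\xi_Y)+C\dim V,
\]
where $Y$ runs over the geometric components of $\sX$.
\end{prop}

\begin{proof}
Let $\sX'$ be as in \ref{art:reduced}. The morphism $\nu\colon\sX'\to\sX_\Fo$ is
finite and is the identity on generic fibers. Clearing the denominators of
finitely many local generators, we find a non-zero $\lambda\in\Fo$ with
$\lambda\,\nu_*\cO_{\sX'}\subset\cO_{\sX_\Fo}$. Together with flat base change,
this gives
\begin{equation}\label{eq:conductor}
\lambda\,H^0(\sX',\sL)\subset H^0(\sX_\Fo,\sL)=H^0(\sX,\sL)\otimes_\Ko\Fo
\end{equation}
for every $\sL$. We show that $C\coloneqq-\log|\lambda|$ works. Put
$\phi\coloneqq\phi_\sL$ and $N\coloneqq\dim V$, and fix $\e>0$. We may assume
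$N\ge1$.

\smallskip
\emph{Step 1: choosing the points.} For $j=1,\dots,N$ we construct a section
$s_j\in V_F\cap H^0(\sX',\sL)$, a point $x_j\in X(F)$ and a geometric component
$Y_j$ containing $\red(x_j)$, such that
\begin{equation}\label{eq:triangular}
s_j(x_i)=0\ \text{ for } i<j,\qquad |s_j(x_j)|_\phi=1,\qquad
f(x_j)<f(\xi_{Y_j})+\e .
\end{equation}
Suppose that $x_1,\dots,x_{j-1}$ have been chosen. As $j-1<N$, some non-zero
$s_j\in V_F$ vanishes at all of them. By \ref{art:reduced}(a), we can scale it so
that $s_j\in H^0(\sX',\sL)$ and $\|s_j\|_\phi=1$. This supremum is attained, so
by \eqref{eq:red} the open subset of $\sX'_s$ where $s_j$ does not vanish is
non-empty. It therefore contains the generic point of some component $Y_j$.
Removing the other components from it, we get an open subset $U$ of $\sX'_s$ with
$U\subset Y_j$ and $\xi_{Y_j}\in\red^{-1}(U)$. By \ref{art:reduced}(c) and the
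continuity of $f$, there is an $F$-rational point $x_j\in\red^{-1}(U)$ with
$f(x_j)<f(\xi_{Y_j})+\e$. Finally, $|s_j(x_j)|_\phi=1$ by \eqref{eq:red}.

\smallskip
\emph{Step 2: counting the points.} Fix a component $Y$, and let $J$ be the set
of indices $j$ with $Y_j=Y$. By \eqref{eq:triangular} and \eqref{eq:red}, the
matrix $\bigl(s_j(\red(x_i))\bigr)_{i,j\in J}$ is triangular with non-zero
diagonal. Hence the restrictions $s_j|_Y$ for $j\in J$ are linearly independent,
and $\#J\le h^0(Y,\sL)$. Since $f\ge0$, we obtain
\begin{equation}\label{eq:count}
\sum_{i=1}^Nf(x_i)\le\sum_Yh^0(Y,\sL)\,f(\xi_Y)+N\e .
\end{equation}

\smallskip
\emph{Step 3: the determinant.} Define linear forms $\ell_i$ on $V_F$ and
$\Delta$ on $\det V_F$ by
\[
\ell_i(w)\coloneqq w(x_i)/s_i(x_i),\qquad
\Delta(w_1\wedge\dots\wedge w_N)\coloneqq\det\bigl(\ell_i(w_j)\bigr)_{i,j}.
\]
For $w\in V$ we have $|\ell_i(w)|=|w(x_i)|_\phi\le e^{f(x_i)}\|w\|_{\phi+f}$.
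Expanding the determinant and using the ultrametric inequality, we get
\begin{equation}\label{eq:hadamard}
|\Delta(\tau)|\le e^{\sum_if(x_i)}\det\|\tau\|_{\phi+f}
\qquad\text{for all }\tau\in\det V.
\end{equation}

On the other hand, $\Delta(s_1\wedge\dots\wedge s_N)=1$ by
\eqref{eq:triangular}. To return from $F$ to $K$, put
$\Lambda\coloneqq V\cap H^0(\sX,\sL)$. Since $\Fo$ is flat over $\Ko$, tensoring
with $\Fo$ commutes with this intersection, and \eqref{eq:conductor} gives
$\lambda s_j\in\Lambda\otimes_\Ko\Fo$. Thus
$\lambda^N=\Delta(\lambda s_1\wedge\dots\wedge\lambda s_N)$ is an $\Fo$-linear
combination of values $\Delta(\tau)$, where $\tau=u_1\wedge\dots\wedge u_N$ with
all $u_j\in\Lambda$. One of these $\tau$ must satisfy
$|\Delta(\tau)|\ge|\lambda|^N$. It also satisfies $\det\|\tau\|_\phi\le1$, by
\eqref{eq:red}. For this $\tau$, inequality \eqref{eq:hadamard} yields
\[
\vol_V(\phi+f,\phi)\le-\log\det\|\tau\|_{\phi+f}\le\sum_{i=1}^Nf(x_i)+CN .
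\]
We conclude by inserting \eqref{eq:count} and letting $\e\to0$.
\end{proof}

\section{Volume estimates and energy}\label{sec:energy}

We now apply Proposition~\ref{prop:key} to the spaces $V_m$ of
\ref{art:setting} and let $m$ tend to infinity.

\subsection{An asymptotic inequality}

\begin{prop}\label{prop:asymp}
Let $\phi$ be a continuous metric on $L$, and let $\psi$ be a Fubini--Study
metric on a $\Q$-line bundle such that $\theta\coloneqq\phi+\psi$ is
semipositive. Then, for every continuous $f\ge0$,
\[
\limsup_{m\to\infty}\vol_m(\phi+f,\phi)\le\int_\Xan f\,(dd^c\theta)^n .
\]
\end{prop}

\begin{proof}
Keep $\psi$ fixed and regard $\phi=\theta-\psi$ as a function of $\theta$. By
\ref{art:setting} and \ref{art:MA}, both sides are continuous under uniform
convergence of $\theta$. So we may assume that $\theta$ is a semipositive model
metric. By \ref{art:density}, there are an integer $a\ge1$ and line bundles
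$\sN,\sM,\sR$ on one projective model $\sX$ such that
\[
a\theta=\phi_\sN\ \text{ with $\sN$ nef},\qquad
a\psi=\phi_\sM\ \text{ with $\sM$ globally generated},
\]
and $\sR$ is a model of $L$.

Write $m=aq+r$ with $0\le r<a$. Then $\sL_m\coloneqq q(\sN-\sM)+r\sR$ is a model
of $mL$, and $\phi_{\sL_m}-m\phi=r(\phi_\sR-\phi)$ is bounded independently of
$m$. By \eqref{eq:lip} and Proposition~\ref{prop:key}, applied to $\sL_m$, $V_m$
and $mf$,
\[
\vol_{V_m}(m\phi+mf,m\phi)\le m\sum_Yh^0(Y,\sL_m)\,f(\xi_Y)+O(m^n).
\]
Each $Y$ is integral and $\sM|_Y$ has a non-zero section. Multiplication by its
$q$-th power is injective, so that \eqref{eq:RR} gives
\[
h^0(Y,\sL_m)\le h^0(Y,q\sN+r\sR)=\frac{\deg_\sN(Y)}{a^n}\,\frac{m^n}{n!}+o(m^n).
\]
The limsup is therefore at most $a^{-n}\sum_Y\deg_\sN(Y)f(\xi_Y)$, which equals
$\int f\,(dd^c\theta)^n$ by \eqref{eq:MA}.
\end{proof}

\begin{cor}\label{cor:upper}
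If $\phi$ is a continuous semipositive metric on $L$, then for every continuous
function $f$,
\[
\limsup_{m\to\infty}\vol_m(\phi+f,\phi)\le\int_\Xan f\,(dd^c\phi)^n .
\]
\end{cor}

\begin{proof}
Adding a constant $c$ to $f$ adds $c\deg_L(X)$ to both sides, so we may assume
$f\ge0$. Now take for $\psi$ the trivial metric on $\cO_X$ in
Proposition~\ref{prop:asymp}.
\end{proof}

\subsection{Volume equals energy}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Put $f\coloneqq\phi-\psi$. For rational $t\in[0,1]$ the metric
$\phi_t\coloneqq t\phi+(1-t)\psi$ is semipositive, and $\int f\,(dd^c\phi_t)^n$
is the value of the polynomial
\[
p(t)\coloneqq\sum_{j=0}^n\binom nj t^j(1-t)^{n-j}
\int_\Xan f\,(dd^c\phi)^j\wedge(dd^c\psi)^{n-j}.
\]
For each $k\ge1$, the cocycle rule \eqref{eq:cocycle} and
Corollary~\ref{cor:upper} give
\[
\limsup_m\vol_m(\phi,\psi)
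\le\sum_{i=0}^{k-1}\limsup_m\vol_m\bigl(\phi_{i/k}+f/k,\phi_{i/k}\bigr)
\le\frac1k\sum_{i=0}^{k-1}p(i/k).
\]
As $k\to\infty$, the last sum tends to $\int_0^1p(t)\,dt$. This integral is
$\en(L,\phi,\psi)$, because $\binom nj\int_0^1t^j(1-t)^{n-j}dt=\frac1{n+1}$. Both
$\vol_m$ and $\en$ are antisymmetric, so exchanging $\phi$ and $\psi$ gives
$\liminf_m\vol_m(\phi,\psi)\ge\en(L,\phi,\psi)$.
\end{proof}

\section{Differentiability}\label{sec:diff}

We stay in the setting of \ref{art:setting} and fix a continuous semipositive
metric $\phi$ on $L$. Corollary~\ref{cor:upper} bounds the volume from above by
its expected linear part. The matching lower bound comes from
Proposition~\ref{prop:asymp} at the perturbed metric.

\subsection{A lower bound for model functions}

\begin{lemma}\label{lem:lower}
For every model function $g\ge0$ there is a constant $B$ such that
\[
\liminf_{m\to\infty}\vol_m(\phi-tg,\phi)\ge-t\int_\Xan g\,(dd^c\phi)^n-Bt^2
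\qquad\text{for all }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Write $ag=\phi_\sE$, where $a\ge1$ and $\sE$ is a model of $\cO_X$ on a
projective model of $X$. If $\sH$ is a large multiple of an ample line bundle on
this model, then $\sH$ and $\sH-\sE$ are globally generated. Thus
$\psi\coloneqq a^{-1}\phi_\sH$ and $\chi\coloneqq\psi-g$ are Fubini--Study
metrics.

For rational $t\in(0,1]$, the metric $(\phi-tg)+t\psi=\phi+t\chi$ is
semipositive. Proposition~\ref{prop:asymp}, with $(\phi-tg,\,t\psi,\,tg)$ in
place of $(\phi,\psi,f)$, gives
\[
\limsup_m\vol_m(\phi,\phi-tg)\le t\int_\Xan g\,(dd^c\phi+t\,dd^c\chi)^n
\le t\int_\Xan g\,(dd^c\phi)^n+Bt^2,
\]
where $B\coloneqq\sum_{j=1}^n\binom nj\int g\,(dd^c\chi)^j\wedge(dd^c\phi)^{n-j}$.
By antisymmetry this is the claim for rational $t$. Both sides of the claim are
continuous in $t$ by \ref{art:setting}, so it holds on all of $[0,1]$.
\end{proof}

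\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a continuous function $u$ on $\Xan$, put
\[
\rho(u)\coloneqq\int_\Xan u\,(dd^c\phi)^n-\liminf_m\vol_m(\phi+u,\phi).
\]
By Corollary~\ref{cor:upper}, we have for all $t\in\R$
\[
0\le t\int_\Xan f\,(dd^c\phi)^n-\limsup_m\vol_m(\phi+tf,\phi)\le\rho(tf).
\]
It is thus enough to show that $\rho(tf)=o(|t|)$ as $t\to0$. Since $f$ can be
replaced by $-f$, we need only consider $t>0$.

The measure $(dd^c\phi)^n$ has mass $d\coloneqq\deg_L(X)$. By \ref{art:setting},
$\rho$ is therefore $2d$-Lipschitz and invariant under adding constants. Let
$c\coloneqq1+\sup f$ and $0<\e<1$. By \ref{art:density}, there is a model
function $g$ with $|c-f-g|\le\e$, and then $g\ge0$. For $0<t\le1$,
Lemma~\ref{lem:lower} gives
\[
\rho(tf)=\rho\bigl(t(f-c)\bigr)\le\rho(-tg)+2d\e t\le Bt^2+2d\e t .
\]
Hence $\limsup_{t\to0^+}\rho(tf)/t\le2d\e$. As $\e$ is arbitrary, the theorem
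follows.
\end{proof}

\end{document}
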